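\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator\wl{wl}
\DeclareMathOperator\dg{d}
\DeclareMathOperator\Gal{Gal}

\begin{document}

\title[Ramification for semiabelian groups]{On the ramification bound for semiabelian groups, without class field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kisilevsky, Neftin and Sonn proved that a finite semiabelian group $G$ is the Galois group of a tame extension of $\Q$ with at most $\wl(G)$ ramified primes, where $\wl(G)$ is the wreath length of $G$. We give a one-page proof in which each step of the construction consists of extracting $n$th roots of the conjugates of one prime element. Dirichlet's theorem on primes in progressions, in Hecke's form for number fields, takes the place of class field theory. We also give a short proof that $\wl(G)$ is the minimal number of generators when $G$ is nilpotent, and so recover the solution of the minimal ramification problem for nilpotent semiabelian groups.
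\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, write $\dg(G)$ for the least number of elements whose conjugates generate $G$. The Galois group of a tame Galois extension of $\Q$ is generated by its inertia groups (Minkowski), and these are cyclic. So a tame $G$-extension of $\Q$ has at least $\dg(G)$ ramified primes, and the \emph{minimal ramification problem} asks for one with exactly this many. The \emph{semiabelian} groups form the smallest class of finite groups that contains the abelian groups and is closed under quotients and under $H\mapsto A\rtimes H$ for finite abelian $A$. The problem was solved for semiabelian groups of prime power order in \cite{KS} and \cite{N}. Kisilevsky, Neftin and Sonn \cite{KNS} then showed that $\wl(G)$ ramified primes suffice for every semiabelian $G$, and that $\wl(G)=\dg(G)$ if $G$ is nilpotent. We reprove both results here.

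The issue is to enlarge a Galois extension $K/\Q$ with group $H$ to one with group $C_n\wr H$, at the cost of one new ramified prime. In \cite{KS} and \cite{KNS} this takes three stages. First, a prime of $K$ is chosen, in terms of the units and the class group of $K$, so that a sequence of ray class groups splits \cite{KS2}. Next, class field theory supplies a cyclic extension of $K$ ramified at that prime alone. Finally, its conjugates are shown to be linearly disjoint, and the resulting group extension is split by the vanishing of an $H^2$. The method goes back to Scholz \cite{S}; see \cite{L}. The first two stages can be shortened by an id\`elic computation with $S$-units, or for prime $n$ by the Gras--Munnier theorem \cite[Chapter V]{G}, but class field theory and the third stage remain.

Our proof needs none of these stages. We take a prime element $\pi\equiv1\pmod{n^3}$ of $K(\mu_n)$ and let the Galois group act on the $n$th roots of the conjugates of $\pi$. A single formula, (\ref{cocycle}), then gives a homomorphism onto $C_n\wr H$, and a three-line group-theoretic lemma shows that the ramification introduced by $\mu_n$ disappears in the image. All $n$ are treated alike, with no reduction to prime powers. Beyond basic ramification theory, the only arithmetic input is Theorem \ref{hecke}, which has a purely analytic proof. It is also an immediate consequence of two facts used in the earlier proofs, namely the existence of ray class fields and of completely split primes.

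The ingredients have classical sources. Making a Kummer extension unramified above $n$ by a congruence on the radicand is the old device of primary numbers. Formula (\ref{cocycle}) is an instance of the Kaloujnine--Krasner embedding, and the map $\theta$ of Lemma \ref{fibres} appears in \cite{N} and \cite{KNS}. In cohomological terms we corestrict a Kummer character and apply Shapiro's lemma. Corestriction is used in a similar way, together with global duality, in the proof of Shafarevich's theorem \cite[Theorem 13]{SW}. What we add is that a single prime element makes these devices sufficient.

The proof of the ramification bound consists of Lemma \ref{fibres} and Section \ref{bound}. Lemma \ref{universal} and Section \ref{length} serve only to show that $\wl(G)$ is defined and to compute it for nilpotent groups.

\section{Two properties of wreath products}

All groups are finite. Let $C_n$ be the cyclic group of order $n$ and put $R=\Z/n\Z$. We write the regular wreath product by means of the group ring:
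$$C_n\wr H=R[H]\rtimes H,\qquad (a,h)(b,k)=(a+hb,\,hk).$$
The coefficient of $h$ in $a\in R[H]$ is denoted by $a(h)$, so that $(ka)(h)=a(k^{-1}h)$. The first lemma is standard.

\begin{lem}\label{universal}
Let $\phi:H\to G$ be a homomorphism. Let $g\in G$ satisfy $g^n=1$, and suppose that the conjugates of $g$ under $\phi(H)$ commute with one another. Then $\langle g,\phi(H)\rangle$ is a quotient of $C_n\wr H$.
\end{lem}

\begin{proof}
The map $\psi(a)=\prod_{h}\bigl(\phi(h)g\phi(h)^{-1}\bigr)^{a(h)}$ is a homomorphism $R[H]\to G$ with $\psi(ka)=\phi(k)\psi(a)\phi(k)^{-1}$. Hence $(a,k)\mapsto\psi(a)\phi(k)$ is a homomorphism, and it has the stated image.
\end{proof}

A homomorphism $\Gamma\to H$, $\gamma\mapsto\bar\gamma$, extends linearly to the group rings, and so gives a homomorphism
$$\theta:C_n\wr\Gamma\to C_n\wr H,\qquad \theta(a,\sigma)=(\bar a,\bar\sigma).$$
Each coefficient of $\bar a$ is the sum of the coefficients of $a$ over a fibre of $\Gamma\to H$.

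\begin{lem}\label{fibres}
If $w=(a,\sigma)\in C_n\wr\Gamma$ has the same order as $\sigma$, and $\bar\sigma=1$, then $\theta(w)=1$.
\end{lem}

\begin{proof}
Let $d$ be the common order. The equation $w^d=1$ gives $(1+\sigma+\dots+\sigma^{d-1})a=0$, which says that the coefficients of $a$ add up to zero on each coset $\langle\sigma\rangle\gamma$. Since $\bar\sigma=1$, every fibre of $\Gamma\to H$ is a disjoint union of such cosets. Thus $\bar a=0$.
\end{proof}

\section{Wreath length and generating sequences}\label{length}

\begin{defn}[\cite{KNS}]
The \emph{wreath length} $\wl(G)$ is the least $r$ for which $G$ is a quotient of a group
\begin{equation}\label{iterated}
C_{n_1}\wr(C_{n_2}\wr(\cdots\wr C_{n_r})\cdots).
\end{equation}
\end{defn}

We allow $r=0$ for the trivial group. Since the group (\ref{iterated}) has $r$ generators, $\dg(G)\le\wl(G)$ whenever $\wl(G)$ is defined.

Call a sequence $g_1,\dots,g_r$ in $G$ \emph{admissible} if, for each $i$, the conjugates of $g_i$ under $\langle g_{i+1},\dots,g_r\rangle$ commute with one another. A sequence stays admissible if we apply a homomorphism, delete terms, or append terms equal to $1$. If $G$ is generated by an admissible sequence of length $r$, then Lemma \ref{universal}, applied to $g_r,\dots,g_1$ in turn, shows that $\wl(G)\le r$.

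The next proposition is from \cite[\S3]{KNS}. There the second assertion is deduced from Neftin's theorem on $p$-groups \cite{N}, whose proof is a study of minimal decompositions. Here it comes from deleting terms.

\begin{prop}\label{nilpotent}
If $G$ is semiabelian, then $\wl(G)$ is defined. If $G$ is also nilpotent, then $\wl(G)=\dg(G)$.
\end{prop}

\begin{proof}
Abelian groups have admissible generating sequences, and the property passes to quotients. It also passes from $H$ to $A\rtimes H$ for abelian $A$: list the elements of $A$, and follow them by a sequence for $H$. So every semiabelian group $G$ has such a sequence.

Now let $G$ be nilpotent, and project this sequence to each Sylow factor $P$ of $G$. The Frattini quotient of $P$ is an abelian quotient of $G$, so its rank is at most $\dg(G)$. By Burnside's basis theorem, a subsequence of at most $\dg(G)$ terms still generates $P$. Pad it with $1$'s to length $\dg(G)$, and multiply the sequences for the various $P$ term by term. The product is admissible, because commutation can be checked in each factor. It generates a subgroup that maps onto every $P$, and hence has order $|G|$. Therefore $\wl(G)\le\dg(G)$.
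\end{proof}

\section{The ramification bound}\label{bound}

We come to the main result, which is \cite[Theorem 4.1]{KNS}.

\begin{thm}\label{main}
Every finite semiabelian group $G$ is the Galois group of a tamely ramified extension of $\Q$ with at most $\wl(G)$ ramified primes.
\end{thm}

We use Dirichlet's theorem for the principal ray class of a number field; see also \cite[Chapter 7]{Na}.

\begin{thm}[Hecke \cite{H}]\label{hecke}
Let $E$ be a number field and $m$ a positive integer. There are infinitely many prime ideals of residue degree one of the form $\pi\cO_E$, where $\pi\equiv1\pmod{m\cO_E}$ and $\pi$ is positive at every real place.
\end{thm}

For a Galois extension $K/\Q$, let $e_q(K)$ denote the ramification index of the prime $q$.

\begin{prop}\label{step}
Let $K/\Q$ be a finite Galois extension with group $H$, and let $n\ge1$. There are a prime $p\nmid n$ and a Galois extension $M/\Q$ containing $K$, with group $C_n\wr H$, such that $e_p(M)=n$ and $e_q(M)=e_q(K)$ for all primes $q\ne p$.
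\end{prop}

\begin{proof}
Let $\zeta$ be a primitive $n$th root of unity, $E=K(\zeta)$ and $\Gamma=\Gal(E/\Q)$. By Theorem \ref{hecke}, there is a $\pi\equiv1\pmod{n^3\cO_E}$ generating a prime of degree one, above a prime $p\nmid n$ that is unramified in $E$. Then $p$ splits completely in $E$, and the elements $\gamma\pi$, $\gamma\in\Gamma$, generate the distinct primes above $p$. For each $\gamma$ choose a root $x_\gamma$ of $T^n-\gamma\pi$. The field $L=E(x_\gamma:\gamma\in\Gamma)$ is Galois over $\Q$. The discriminant of $T^n-\gamma\pi$ shows that
\begin{equation}\label{unram}
E(x_\gamma)/E\ \text{ is unramified at every prime not dividing }\ n\cdot\gamma\pi.
\end{equation}

\smallskip\noindent\emph{The homomorphism.}
Let $g\in\Gal(L/\Q)$ act on $\Gamma$ by left multiplication by $g|_E$. As $g(x_{g^{-1}\gamma})$ is an $n$th root of $\gamma\pi$, there is a unique $a_g\in R[\Gamma]$ with
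\begin{equation}\label{cocycle}
g(x_{g^{-1}\gamma})=(\gamma\zeta)^{a_g(\gamma)}\,x_\gamma\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
For $g,h\in\Gal(L/\Q)$ we have
$$gh(x_{h^{-1}g^{-1}\gamma})
=g\Bigl((g^{-1}\gamma\zeta)^{a_h(g^{-1}\gamma)}\,x_{g^{-1}\gamma}\Bigr)
=(\gamma\zeta)^{a_h(g^{-1}\gamma)+a_g(\gamma)}\,x_\gamma ,$$
that is, $a_{gh}=a_g+ga_h$. So $g\mapsto(a_g,g|_E)$ is a homomorphism to $C_n\wr\Gamma$. It is injective because $E$ and the $x_\gamma$ generate $L$, and we use it to regard $\Gal(L/\Q)$ as a subgroup of $C_n\wr\Gamma$. Restriction $\Gamma\to H$ gives the map $\theta$ of Section 2, and we put
$$\rho:\Gal(L/\Q)\to C_n\wr H,\qquad \rho(g)=\theta(g)=(\overline{a_g},\,g|_K).$$
Let $M$ be the fixed field of $\ker\rho$. It contains $K$, and $\Gal(M/\Q)$ is the image of $\rho$.

\smallskip\noindent\emph{The prime $p$, and surjectivity.}
Let $I\le\Gal(L/\Q)$ be the inertia group of a prime $\fP$ above $\pi$. It fixes $E$, and by (\ref{unram}) it fixes $x_\gamma$ for every $\gamma\ne1$. Hence $I$ lies in the subgroup $R\cdot1$ of $R[\Gamma]$, which has order $n$. On the other hand,
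$$|I|=v_\fP(\pi)=n\,v_\fP(x_1)\ge n .$$
So $I=R\cdot 1$, and $\rho(I)$ is the subgroup $R\cdot1$ of $R[H]$. In particular $e_p(M)=n$. The image of $\rho$ projects onto $H$, so it contains all the conjugates $R\cdot h$ of $R\cdot 1$, and these generate $R[H]$. Thus $\rho$ is onto.

\smallskip\noindent\emph{The primes $q\ne p$.}
The extension $L/E$ is unramified above $q$. For $q\nmid n$ this is (\ref{unram}). For $q\mid n$ and a place $v\mid q$ of $E$, we have $|1-\gamma\pi|_v\le|n|_v^3<|n|_v^2$. By Hensel's lemma at $T=1$, each $T^n-\gamma\pi$ has a root in $E_v$, and so splits there.

Consequently an inertia group $J\le\Gal(L/\Q)$ above $q$ injects into $\Gamma$, and each $g\in J$ has the same order as $g|_E$. By Lemma \ref{fibres}, an element of $J$ that is trivial on $K$ is trivial on $M$. Hence $e_q(M)=e_q(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $G$ as a quotient of the group (\ref{iterated}) with $r=\wl(G)$. Starting from $K=\Q$, apply Proposition \ref{step} with $n=n_r,n_{r-1},\dots,n_1$. Each application changes the ramification index of at most one prime, and leaves that prime tamely ramified. So (\ref{iterated}) is realized by a tame extension with at most $r$ ramified primes. The subfield corresponding to $G$ inherits both properties.
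\end{proof}

Together with Proposition \ref{nilpotent} and the lower bound recalled in the introduction, this gives:

\begin{cor}\label{minimal}
A semiabelian group $G$ with $\wl(G)=\dg(G)$, and in particular any nilpotent semiabelian group, has a tame realization over $\Q$ with exactly $\dg(G)$ ramified primes.
\end{cor}

\begin{exam}
Take $K=\Q$ and $n=3$, so that $\Gamma=\{1,\tau\}$ with $\tau\zeta=\zeta^{-1}$. An automorphism $g$ fixing $E$ multiplies $x_1/x_\tau$ by $\zeta^{a_g(1)+a_g(\tau)}$. Thus $M(\zeta)=\Q\bigl(\zeta,\sqrt[3]{\pi/\tau\pi}\,\bigr)$. This is the description of the cubic subfield of $\Q(\mu_p)$ familiar from Gauss sums.
\end{exam}

\section{Local consequences}

The same construction controls splitting at any finite set of places. In particular, Theorem \ref{main} and Corollary \ref{minimal} remain true when the infinite place is counted among the primes, as it is in \cite{BM}.

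\begin{prop}
Let $S$ be a finite set of rational primes. The extension in Theorem \ref{main} can be chosen totally real and completely split at every prime of $S$.
\end{prop}

\begin{proof}
Let $s$ be the product of the primes in $S$. In the proof of Proposition \ref{step}, take $\pi$ positive at every real place and $\pi\equiv1\pmod{(ns)^3\cO_E}$. Let $v$ be a place of $E$ above $S\cup\{\infty\}$. Each $T^n-\gamma\pi$ has a root in $E_v$, by Hensel's lemma or by positivity, and so splits there. Hence a decomposition group of $L/\Q$ above $v$ injects into $\Gamma$. By Lemma \ref{fibres}, its images in $\Gal(M/\Q)$ and $\Gal(K/\Q)$ have the same order. So the places of $S\cup\{\infty\}$ remain completely split at every step of the proof of Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} N. Boston and N. Markin, \emph{The fewest primes ramified in a $G$-extension of $\Q$}, Ann. Sci. Math. Qu\'ebec \textbf{33} (2009), 145--154.

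\bibitem{G} G. Gras, \emph{Class Field Theory: From Theory to Practice}, Springer, 2003.

\bibitem{H} E. Hecke, \emph{\"Uber die $L$-Funktionen und den Dirichletschen Primzahlsatz f\"ur einen beliebigen Zahlk\"orper}, Nachr. Ges. Wiss. G\"ottingen, Math.-Phys. Kl. (1917), 299--318.

\bibitem{KNS} H. Kisilevsky, D. Neftin and J. Sonn, \emph{On the minimal ramification problem for semiabelian groups}, Algebra Number Theory \textbf{4} (2010), 1077--1090; arXiv:0912.1964.

\bibitem{KS2} H. Kisilevsky and J. Sonn, \emph{Abelian extensions of global fields with constant local degrees}, Math. Res. Lett. \textbf{13} (2006), 599--605.

\bibitem{KS} H. Kisilevsky and J. Sonn, \emph{On the minimal ramification problem for $\ell$-groups}, Compos. Math. \textbf{146} (2010), 599--606.

\bibitem{L} F. Lemmermeyer, \emph{Arnold Scholz: Between Mathematics and Politics}, arXiv:2602.13705.

\bibitem{Na} W. Narkiewicz, \emph{Elementary and Analytic Theory of Algebraic Numbers}, 3rd ed., Springer, 2004.

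\bibitem{N} D. Neftin, \emph{On semiabelian $p$-groups}, J. Algebra \textbf{344} (2011), 60--69.

\bibitem{SW} A. Schmidt and K. Wingberg, \emph{\v{S}afarevi\v{c}'s theorem on solvable groups as Galois groups}, arXiv:math/9809211.

\bibitem{S} A. Scholz, \emph{\"Uber die Bildung algebraischer Zahlk\"orper mit aufl\"osbarer Galoisscher Gruppe}, Math. Z. \textbf{30} (1929), 332--356.

\end{thebibliography}

\end{document}
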